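\documentclass[12pt]{amsart}
\usepackage[a4paper, margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fp}{\mathfrak{p}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Fr}{Fr}

\begin{document}

\title[CM liftings and $p$-divisible groups]{CM liftings of abelian varieties with a prescribed $p$-divisible group}
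\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the non-supersingular $p$-divisible groups $X$ over $\overline{\F}_p$ such that every abelian variety with $p$-divisible group $X$ is isomorphic to the reduction of an abelian variety with complex multiplication. They are the products of an ordinary group with pairwise non-isomorphic simple minimal groups. For these groups, every CM algebra of maximal degree acting on the abelian variety can be lifted, and this stronger property characterizes them in the supersingular case as well. We also determine the non-supersingular central leaves of the Siegel modular variety all of whose closed points are reductions of CM points. The proofs combine the lifting of isogenies by Breuil--Kisin modules with an obstruction coming from the action of inertia. The results hold for every prime $p$.
\end{abstract}

\maketitle

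\section{Introduction}

By a theorem of Deuring \cite{Deuring}, every elliptic curve over $\overline{\F}_p$ is the reduction of an elliptic curve with complex multiplication (CM). For abelian varieties the same is true up to isogeny \cite{TateHonda, Zink}, but Oort showed that the isogeny cannot be omitted \cite{OortCM}. It can be omitted if the $p$-divisible group is ordinary or almost ordinary. On the other hand, Kisin--Lam--Shankar--Srinivasan proved that only finitely many $p$-divisible groups in each isogeny class come from reductions of CM abelian varieties \cite{KLSS}. This leaves the problem of finding the $p$-divisible groups for which Deuring's theorem holds.

In this paper, we solve this problem outside the supersingular case. We shall prove the following:
\begin{enumerate}
\item (see Theorem \ref{Intro:Main}) For a non-supersingular $p$-divisible group $X$, Deuring's theorem holds if and only if $X$ is minimal and no simple factor of slope different from $0$ and $1$ is repeated.
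\item (see Theorem \ref{Intro:Leaves}) The same condition describes the non-supersingular central leaves on which every closed point lifts, with its polarization, to a CM point.
\end{enumerate}

Our strategy is to consider all the maximal tori acting on $X$ up to isogeny at once. If $X$ is as in (1), we lift any such torus coming from an abelian variety. Conversely, a CM lifting forces a part of the corresponding torus to act on $X$ itself. By moving the torus, we obtain enough endomorphisms to determine $X$.

\subsection{CM liftings of abelian varieties with a given $p$-divisible group}

We put $k:=\overline{\F}_p$, and fix a place of $\overline{\Q}$ with residue field $k$. Let $A$ be an abelian variety of dimension $g\geq 1$ over $k$ or $\overline{\Q}$. A \textit{CM structure} on $A$ is an embedding $L\hookrightarrow\End^0(A)$, where $L$ is a product of CM fields with $[L:\Q]=2g$. An abelian variety over $\overline{\Q}$ with a CM structure has good reduction \cite{SerreTate}.

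Let $A$ be defined over $k$. We say $(A,L)$ \textit{admits a CM lifting} if it is $L$-linearly isomorphic to the reduction of an abelian variety over $\overline{\Q}$ with a CM structure by $L$. We say $A$ \textit{admits a CM lifting} if this holds for some $L$.

For a rational number $\lambda=d/h\in[0,1]$ in lowest terms, let $H_\lambda$ be the $p$-divisible group over $k$ of dimension $d$ and height $h$ whose endomorphism ring is the maximal order of a division algebra; see Section \ref{Sub:Minimal}. Thus $H_0=\Q_p/\Z_p$ and $H_1=\mu_{p^\infty}$. Products of these groups are the \textit{minimal} groups of Oort \cite{OortMinimal}. We consider the following condition on a $p$-divisible group $X$:
\begin{equation}\tag{$*$}\label{star}
X\cong (H_0\times H_1)^{t}\times H_{\lambda_1}\times\dots\times H_{\lambda_s},
\qquad s,t\geq 0,\quad 0<\lambda_1<\dots<\lambda_s<1.
\end{equation}

\begin{thm}[see Section \ref{Sub:Proofs}]\label{Intro:Main}
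Let $X$ be the $p$-divisible group of a non-zero abelian variety over $k$. The following conditions are equivalent:
\begin{enumerate}
\item $X$ satisfies \eqref{star}.
\item For every abelian variety $A$ over $k$ with $A[p^\infty]\cong X$ and every CM structure $L$ on $A$, the pair $(A,L)$ admits a CM lifting.
\end{enumerate}
If $X$ is not supersingular, they are also equivalent to each of the following:
\begin{enumerate}\setcounter{enumi}{2}
\item Every abelian variety $A$ over $k$ with $A[p^\infty]\cong X$ admits a CM lifting.
\item Every simple abelian variety $A$ over $k$ with $A[p^\infty]\cong X$ admits a CM lifting.
\end{enumerate}
\end{thm}

\begin{rem}
The closest earlier results are as follows.
\begin{enumerate}
\item The case $s=0$ of \eqref{star} is the ordinary case, where one has the canonical lifting of Serre--Tate \cite[Chapter V]{Messing}. The case $s=1$ is the almost ordinary case; see \cite{OortCM, OswalShankar}. In these two cases $X$ is determined by its Newton polygon.
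\item Oort found abelian varieties without CM liftings for every $g\geq 3$ and every $p$-rank at most $g-2$ \cite[Theorem B]{OortCM}. More examples are given by Chai--Conrad--Oort \cite{CCO}. The theorem of \cite{KLSS} quoted above implies that (3) holds for at most finitely many $X$ with a given Newton polygon, but it does not identify them.
\item When the maximal order $\cO_L$ acts on $A$, Yu studied the liftings on which $\cO_L$ acts in terms of $\Lie(A)$ \cite{Yu}; see also \cite{CCO}. Jing studied the liftings of such $A$ on which only an order of $L$ acts \cite{Jing}. He gave counterexamples, and positive results under restrictions on the ramification of $L$ above $p$. In Theorem \ref{Intro:Main}, there is no condition on $L$, on $p$, or on the polarizations of $A$.
\item Ito--Ito--Koshikawa proved the analogues of (2) and (3) for $K3$ surfaces of finite height \cite{IIK}.
\end{enumerate}
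\end{rem}

\subsection{CM liftings on central leaves}

Let $\cA_g$ be the moduli space of principally polarized abelian varieties of dimension $g$. A \textit{central leaf} in $\cA_{g,k}$ is the locus where the quasi-polarized $p$-divisible group is geometrically isomorphic to a fixed one \cite{OortFoliations}.

\begin{thm}[see Section \ref{Sub:Proofs}]\label{Intro:Leaves}
Let $C\subset\cA_{g,k}$ be a non-supersingular central leaf with $p$-divisible group $X$.
\begin{enumerate}
\item If $X$ satisfies \eqref{star}, every point of $C(k)$ is the reduction of a CM point of $\cA_g(\overline{\Q})$.
\item Otherwise, there is a point of $C(k)$ whose underlying abelian variety is simple and admits no CM lifting.
\end{enumerate}
\end{thm}

\begin{rem}
For example, (1) applies to $X=H_{1/g}\times H_{(g-1)/g}$ for every $g\geq 3$. This leaf has dimension $(g+1)(g-2)/2$ by \cite{OortDimension}. So it has codimension one in the locus of $p$-rank $0$.
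\end{rem}

On the other leaves of the same Newton strata, the existence of a CM lifting may depend on the point. When the endomorphism algebra is commutative and unramified at $p$, we have the following criterion.

\begin{thm}[see Section \ref{Sub:Proofs}]\label{Intro:Criterion}
Let $A$ be an abelian variety over $k$ with a polarization of degree prime to $p$. Assume that $A[p^\infty]$ is isogenous to a group satisfying \eqref{star}, and that $L:=\End^0(A)$ is commutative and unramified at $p$. Then $A$ admits a CM lifting if and only if the order
\[
\End(A)\otimes\Z_p\subset\prod_{v\mid p}\cO_{L_v}
\]
contains the factor $\cO_{L_v}$ for every place $v$ whose slope is different from $0$ and $1$.
\end{thm}

\subsection{Remarks on the supersingular case}

For a supersingular elliptic curve $E$ and $g\geq 2$, the abelian variety $E^g$ admits a CM lifting although $H_{1/2}^g$ does not satisfy \eqref{star}. We do not determine which supersingular abelian varieties admit CM liftings. There are finitely many in each dimension by \cite[Theorem 1.1]{KLSS}, and our obstruction gives the following explicit form of this finiteness, uniformly in $p$.

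\begin{thm}[see Section \ref{Sub:Supersingular}]\label{Intro:Supersingular}
Let $A$ be a supersingular abelian variety of dimension $g$ over $k$ which admits a CM lifting. Then, for some even integer $n$ with $2\leq n\leq 2^g$, it has a model over $\F_{p^n}$ whose Frobenius endomorphism is $p^{n/2}$.
\end{thm}

\subsection{Outline of the proofs of the main theorems}

\subsubsection*{Construction of liftings}
Assume \eqref{star}, and let $L$ be a CM structure on $A$. For $0<\lambda<1$, the algebra $L\otimes\Q_p$ acts on a factor $H_\lambda$ through a field $F$. Since $\End(H_\lambda)$ is the unique maximal order, it contains $\cO_F$, and we can lift $H_\lambda$ together with $\cO_F$. This use of the maximal order is found in \cite[Section 9]{IIK} for one-dimensional formal groups.

If the factors are lifted independently, the resulting formal abelian scheme need not be algebraizable. We need the liftings of $H_\lambda$ and $H_{1-\lambda}$ to be dual up to isogeny. For this, we show that every self-isogeny of $H_\lambda$ lifts to an isogeny whose source is a given $\cO_F$-linear lifting; see Proposition \ref{Prop:Isogeny}. Only an order of $F$ acts on the target. Breuil--Kisin modules were used to lift isogenies of CM $p$-divisible groups by Jing \cite{Jing}. For $H_\lambda$, the relevant valuations turn out to be strictly increasing, whatever the ramification of $F$ is.

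\subsubsection*{The obstruction}
Conjugation by inertia does not change the reduction of an abelian variety. This fact also underlies the finiteness theorem of \cite{KLSS}. We combine it with the main theorem of complex multiplication to show that the reflex norm of every local unit is an automorphism of $A[p^\infty]$; see Proposition \ref{Prop:Inertia}. We apply this to all abelian varieties with $p$-divisible group $X$ in one suitable isogeny class. It follows that $X$ is a product of isoclinic groups, and that the endomorphism ring of a factor of slope $d/h$ contains a whole conjugacy class of copies of $\Z_{p^h}$. This forces \eqref{star}.

\subsection{Outline of this paper}

Section \ref{Sec:Prelim} collects the facts we need on minimal $p$-divisible groups and Breuil--Kisin modules. We lift $p$-divisible groups in Section \ref{Sec:Local}, and abelian varieties in Section \ref{Sec:Global}. In Section \ref{Sec:Inertia}, we establish the obstruction and prove Theorem \ref{Intro:Supersingular}. The other main theorems are proved in Section \ref{Sec:Proofs}.

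\subsection{Notation}

We put $W:=W(k)$, and write $\sigma$ for its Frobenius automorphism. We fix an algebraic closure of $W[1/p]$, and regard $\overline{\Q}\subset\overline{\Q}_p$ as subfields of it, compatibly with the chosen place. We put $\Z_{p^n}:=W(\F_{p^n})$ and $\Q_{p^n}:=\Z_{p^n}[1/p]$. The dual of an abelian variety or a $p$-divisible group is denoted by $(-)^\vee$, and $\End^0:=\End\otimes\Q$. The slope of an isoclinic $p$-divisible group is its dimension divided by its height.

For a CM structure $L$ on $A$ over $k$, we put $L_p:=L\otimes\Q_p=\prod_{v\mid p}L_v$, and write $a\mapsto\overline{a}$ for complex conjugation. The algebra $L_p$ acts faithfully on $A[p^\infty]$ up to isogeny, and its degree is the height of $A[p^\infty]$. Hence the isogeny factor cut out by $L_v$ is isoclinic of height $[L_v:\Q_p]$. Its slope is called the \textit{slope of $v$}.

\section{Minimal $p$-divisible groups and Breuil--Kisin modules}\label{Sec:Prelim}

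In this section, we fix our conventions on semilinear algebra. Dieudonn\'e modules are contravariant, and their Frobenius is denoted by $\varphi$.

\subsection{Minimal $p$-divisible groups}\label{Sub:Minimal}

We refer to \cite[Section 5]{deJongOort} for the following description. Let $\lambda=d/h$ be in lowest terms. Consider the isocrystal generated by elements $x_a$ ($a\in\Z$) with
\[
x_{a+h}=px_a,\qquad \varphi(x_a)=x_{a+d}.
\]
The Dieudonn\'e module of $H_\lambda$ is the $W$-span $M$ of the $x_a$ with $a\geq 0$. The ring $\Z_{p^h}$ acts on it, an element $c$ acting on $x_{id}$ by $\sigma^i(c)$. There is also an endomorphism $\Pi$ with $\Pi(x_a)=x_{a+1}$. We have
\begin{equation}\label{eq:order}
\End(H_\lambda)=\bigoplus_{0\leq i<h}\Z_{p^h}\Pi^i,\qquad \Pi^h=p,\qquad \Pi c=\gamma(c)\Pi,
\end{equation}
where $\gamma$ is a generator of $\Gal(\Q_{p^h}/\Q_p)$. This is the unique maximal order of a central division algebra $D_\lambda$ over $\Q_p$. It contains the ring of integers of every subfield of $D_\lambda$ containing $\Q_p$.

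\begin{lem}\label{Lem:Minimal}
Let $X$ be isogenous to $H_\lambda$. If $\End(X)$ is the maximal order, then $X\cong H_\lambda$. In particular, $H_\lambda^\vee\cong H_{1-\lambda}$.
\end{lem}

\begin{proof}
The ring $\Z_{p^h}$ acts on $x_0,\dots,x_{h-1}$ through its $h$ distinct embeddings into $W$. Hence a $\Z_{p^h}$-stable lattice is spanned by some of the $x_a$. If it is also $\Pi$-stable, it is $\Pi^jM$ for some $j\in\Z$.
\end{proof}

\subsection{Breuil--Kisin modules}

Let $K$ be a finite extension of $W[1/p]$ of degree $e_K$, and $E(u)\in W[u]$ the Eisenstein polynomial of a uniformizer. We put $\fS:=W[[u]]$, and extend $\sigma$ to an endomorphism $\varphi$ of $\fS$ by $\varphi(u)=u^p$. By a \textit{Breuil--Kisin module} we mean a finite free $\fS$-module $\fM$ with a semilinear endomorphism $\varphi$ such that $E(u)$ kills the cokernel of $\varphi^*\fM\to\fM$.

\begin{thm}[Kisin, Kim, Lau, Liu]\label{Thm:BK}
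There is a $\Z_p$-linear anti-equivalence $\cX\mapsto\fM(\cX)$ from $p$-divisible groups over $\cO_K$ to Breuil--Kisin modules. The Dieudonn\'e module of $\cX_k$ is functorially isomorphic to $\fM(\cX)/u\fM(\cX)$, compatibly with $\varphi$.
\end{thm}

\begin{proof}
See \cite[Theorem 2.2.7]{KisinCris} and \cite[Theorem 1.4.2]{KisinModels} for $p>2$, and \cite{Kim, Lau, Liu} and \cite[Theorem 2.12]{KMP} in general. Here the Dieudonn\'e module is normalized so that its pullback by $\sigma$ is the value of the Dieudonn\'e crystal on $W$.
\end{proof}

\section{Construction of liftings of $p$-divisible groups}\label{Sec:Local}

In this section, let $F$ be an extension of $\Q_p$ of degree $h=ef$, with ramification index $e$, residue field $\F_{p^f}$, and uniformizer $\varpi$. A \textit{lifting} of a $p$-divisible group $X$ over $k$ is a $p$-divisible group $\cX$ over $\cO_K$, for some finite extension $K$ of $W[1/p]$, with an identification $\cX_k=X$. We freely enlarge $K$.

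We have $\cO_F\otimes_{\Z_p}W=\prod_\chi\cO_\chi$, where $\chi$ runs over the $f$ ring homomorphisms $\cO_F\to k$. Each $\cO_\chi$ is a discrete valuation ring of degree $e$ over $W$ with uniformizer $\varpi$. A Dieudonn\'e module or a Breuil--Kisin module with an action of $\cO_F$ decomposes accordingly, and $\varphi$ maps the $\chi$-part into the $\chi^p$-part.

\subsection{Liftings with actions of maximal orders}

The following result is well known; compare \cite{Yu} and \cite[Section 3.7]{CCO}.

\begin{lem}\label{Lem:Lift}
Let $X$ be a $p$-divisible group of height $h$ over $k$ with an action of $\cO_F$. Then $X$ has a lifting to which this action extends.
\end{lem}

\begin{proof}
Let $M=\bigoplus M_\chi$ be the Dieudonn\'e module. Since $\varphi$ is injective and permutes the indices transitively, each $M_\chi$ is free of rank one over $\cO_\chi$. Choose generators $m_\chi$, and write $\varphi(m_{\chi^{1/p}})=c_\chi m_\chi$. The element $c_\chi\in\cO_\chi$ divides $p$, so its valuation $n_\chi$ is at most $e$.

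Take $K$ containing all the conjugates of $F$. Then $K\otimes_W\cO_\chi\cong K^e$, so $E(u)$ is a product of $e$ Eisenstein polynomials in $\cO_\chi[u]$. Multiplying $n_\chi$ of them and a unit, we obtain a divisor $\widetilde{c}_\chi(u)$ of $E(u)$ with constant term $c_\chi$. We put
\[
\fM:=\bigoplus_\chi\cO_\chi[[u]]\,m_\chi,\qquad \varphi(m_{\chi^{1/p}}):=\widetilde{c}_\chi(u)\,m_\chi.
\]
This is a Breuil--Kisin module with an action of $\cO_F$, and $\fM/u\fM=M$. We conclude by Theorem \ref{Thm:BK}.
\end{proof}

\subsection{Liftings of isogenies of minimal groups}

The next proposition is the main result of this section.

\begin{prop}\label{Prop:Isogeny}
Let $\lambda=d/h\in(0,1)$ be in lowest terms, and embed $F$ in $D_\lambda$. Let $\cX$ be a lifting of $H_\lambda$ to which the action of $\cO_F$ extends. Then, for every $b\in D_\lambda^\times$, there is a lifting $\cX'$ of $H_\lambda$ such that $b$ lifts to a quasi-isogeny $\cX\to\cX'$.
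\end{prop}

\begin{proof}
The element $\varpi$ is a unit multiple of $\Pi^f$. So we can write $b=b_0\Pi^j\varpi^m$ with $b_0\in\Aut(H_\lambda)$, $0\leq j<f$, and $m\in\Z$. The factor $\varpi^m$ lifts to a self-quasi-isogeny of $\cX$, and $b_0$ only changes the identification of the special fiber of $\cX'$. Hence we may assume $b=\Pi^j$. We may also assume that $\kappa:=e_K/e$ is an integer divisible by $p^f-1$. We put $\fM:=\fM(\cX)$ and $M:=\fM/u\fM$.

\textit{Step 1.} We first describe the action of $\cO_F$ on $M$. For $a\geq 0$, it acts on the $k$-line $\Pi^aM/\Pi^{a+1}M$ through a homomorphism $\chi_a\colon\cO_F\to k$. The maps $\varpi$ and $\varphi$ commute with $\cO_F$, and they induce bijections from the $a$-th line to the $(a+f)$-th line and to the $(a+d)$-th line, respectively. Hence
\[
\chi_{a+f}=\chi_a,\qquad \chi_{a+d}=\chi_a^p.
\]
Since $d$ is prime to $f$, the characters $\chi_0,\dots,\chi_{f-1}$ are distinct. We write $M_a$ and $\fM_a$ for the $\chi_a$-parts.

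For $0\leq a<f$, we write
\[
a+d=n_af+a',\qquad 0\leq a'<f.
\]
Since $\varphi(M)=\Pi^dM$, the length of $M_{a'}/\varphi(M_a)$ is the number of integers in $[0,d)$ congruent to $a+d$ modulo $f$. This is the number of multiples of $f$ in $(a,a+d]$, which is $n_a$. The determinant of $\varphi^*\fM_a\to\fM_{a'}$ divides a power of the prime element $E(u)$. Reducing modulo $u$, we see that it is a unit multiple of $E(u)^{n_a}$.

\textit{Step 2.} Next we compute the Frobenius of $\fN:=\fM/\varpi\fM$. Multiplication by $\varpi^{e-1}$ embeds $\fN$ in $\fM/p\fM$, so $\fN$ is free over $k[[u]]$. The $\varpi$-adic filtration on $\fM/p\fM$ has $e$ graded pieces, each isomorphic to $\fN$ compatibly with $\varphi$ and $\cO_F$. Hence the $\chi_a$-part of $\fN$ has rank one. Let $y_a$ be a generator of it. The determinant in Step 1 is, modulo $p$, a unit multiple of $u^{e_Kn_a}$. Therefore
\begin{equation}\label{eq:phi}
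\varphi(y_a)\in k[[u]]^\times\cdot u^{\kappa n_a}\,y_{a'}.
\end{equation}

For $0\leq a<f$, we define a real number
\[
w_a:=\kappa(p-1)\sum_{i\geq 1}\Bigl\lfloor\frac{a+id}{f}\Bigr\rfloor p^{-i-1}.
\]
From $\lfloor(a+id)/f\rfloor=n_a+\lfloor(a'+(i-1)d)/f\rfloor$, we obtain
\begin{equation}\label{eq:weights}
pw_a=\kappa n_a+w_{a'}.
\end{equation}
Iterating this $f$ times gives $(p^f-1)w_a\in\kappa\Z$. So $w_a$ is an integer. Moreover,
\begin{equation}\label{eq:increasing}
w_0<w_1<\dots<w_{f-1}.
\end{equation}
Indeed, if $a<c$, each term of $w_a$ is at most the corresponding term of $w_c$. The inequality is strict when $f$ divides $c+id$, and this happens for some $i\geq 1$.

\textit{Step 3.} We construct a $\varphi$-stable submodule of $\fN$. We put $z_a:=u^{-w_a}y_a$ and $\Lambda:=\bigoplus_ak[[u]]z_a\subset\fN[1/u]$. By \eqref{eq:phi} and \eqref{eq:weights}, the Frobenius induces an isomorphism $\varphi^*\Lambda\cong\Lambda$. Hence $\Lambda$ has a basis of $\varphi$-fixed vectors. (Such a basis exists modulo $u$ by Lang's theorem, and a fixed vector modulo $u$ with representative $z$ lifts to the fixed vector $\lim\varphi^n(z)$.) We can choose $f-j$ vectors of this basis which, together with $z_0,\dots,z_{j-1}$, form a basis of $\Lambda$. Let $\Lambda'$ be the span of these $f-j$ vectors. It has a basis of the form
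\[
z_a+\sum_{c<j}\beta_{a,c}\,z_c\qquad(j\leq a<f),\qquad \beta_{a,c}\in k[[u]].
\]
Multiplying by $u^{w_a}$, we obtain the elements
\[
y_a+\sum_{c<j}\beta_{a,c}\,u^{w_a-w_c}\,y_c\qquad(j\leq a<f).
\]
By \eqref{eq:increasing}, they belong to $\fN$ and are congruent to $y_a$ modulo $u$. So they form a basis of the saturated $\varphi$-stable submodule $\fN':=\fN\cap\Lambda'[1/u]$. The image of $\fN'$ in $M/\varpi M=M/\Pi^fM$ is the sum of the $\chi_a$-parts for $j\leq a<f$, which is $\Pi^jM/\Pi^fM$.

\textit{Step 4.} Let $\fM'\subset\fM$ be the inverse image of $\fN'$. The quotient $\fM/\fM'=\fN/\fN'$ is free over $k[[u]]$, so it has projective dimension at most one over $\fS$. Hence $\fM'$ is free. The map $\varphi^*(\fM/\fM')\to\fM/\fM'$ is bijective after inverting $u$, and so it is injective. By the snake lemma, the cokernel of $\varphi^*\fM'\to\fM'$ embeds in the cokernel of $\varphi^*\fM\to\fM$. Thus $\fM'$ is a Breuil--Kisin module.

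By Theorem \ref{Thm:BK}, the inclusions $p\fM\subset\fM'\subset\fM$ define an isogeny $\cX\to\cX'$. Since $\fM/\fM'$ has no $u$-torsion, the map $\fM'/u\fM'\to M$ is injective. Its image is $\Pi^jM$ by Step 3. Therefore we can identify $\cX'_k$ with $H_\lambda$ in such a way that the isogeny reduces to $\Pi^j$.
\end{proof}

\section{Liftings of abelian varieties with CM structures}\label{Sec:Global}

In this section, we assemble the liftings of Section \ref{Sec:Local} and algebraize them. Let $A$ be an abelian variety of dimension $g$ over $k$.

\subsection{Polarizations}

We say a polarization $\theta\colon A\to A^\vee$ and a CM structure $L$ are \textit{compatible} if $\theta\circ a=\overline{a}^\vee\circ\theta$ for every $a\in L$. We recall two standard facts.

\begin{lem}\label{Lem:Polarization}
\begin{enumerate}
\item Every CM structure on $A$ is compatible with some polarization.
\item Every polarization of $A$ is compatible with some CM structure.
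\end{enumerate}
\end{lem}

\begin{proof}
(1) Take a basis $a_1=1,a_2,\dots,a_{2g}$ of $L$ which is orthogonal for the positive definite form $\Tr(x\overline{y})$, and put $t_i:=\Tr(a_i\overline{a}_i)$. The tensor $\sum t_i^{-1}a_i\otimes a_i$ is killed by $1\otimes a-\overline{a}\otimes 1$ for every $a\in L$. Hence, for any polarization $\theta_0$, a positive multiple of $\sum t_i^{-1}a_i^\vee\circ\theta_0\circ a_i$ is a compatible polarization.

(2) Let $\dagger$ be the Rosati involution. We use the structure of $\End^0(A)$ given by Tate's theorem \cite{TateHonda}. Over $\overline{\Q}$, it is a product of algebras $\mathrm{M}_n\times\mathrm{M}_n$ whose factors are exchanged by $\dagger$, and of at most one matrix algebra on which $\dagger$ is symplectic. The sizes of the matrices add up to $2g$. Hence a maximal $\Q$-torus of the group $\{x\mid x^\dagger x=1\}$ generates a $\dagger$-stable commutative semisimple algebra $L$ of degree $2g$, and $\dagger$ fixes no homomorphism $L\to\overline{\Q}$. Since $\dagger$ is positive, $L$ is a product of CM fields on which $\dagger$ is complex conjugation.
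\end{proof}

\subsection{Construction of CM liftings}

\begin{prop}\label{Prop:Global}
Let $L$ be a CM structure on $A$, and $\theta$ a compatible polarization. Assume that $A[p^\infty]=\prod_\lambda X_\lambda$, where $\lambda$ runs over the slopes of $A$ and $X_\lambda$ is isoclinic of slope $\lambda$. Assume that, for $0<\lambda<1$, the group $X_\lambda$ is isogenous to $H_\lambda$, so that $L_p$ acts on it through a maximal subfield $F_\lambda\subset\End^0(X_\lambda)$.
\begin{enumerate}
\item If $X_\lambda\cong H_\lambda$ for $0<\lambda<1$, then $(A,L)$ admits a CM lifting.
\item If $\cO_{F_\lambda}\subset\End(X_\lambda)$ for $0<\lambda<1$, and $\deg\theta$ is prime to $p$, then $(A,L)$ admits a CM lifting to which $\theta$ lifts.
\end{enumerate}
\end{prop}

\begin{proof}
In both cases $\cO_{F_\lambda}$ acts on $X_\lambda$. The polarization induces isogenies
\[
\theta_\lambda\colon X_\lambda\to X_{1-\lambda}^\vee,
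\]
and $\theta_{1-\lambda}$ is the dual of $\theta_\lambda$ up to sign. We shall choose liftings $\cX_\lambda$ such that the $\theta_\lambda$ and the action of $L_p$ lift up to isogeny. In case (2), the $\theta_\lambda$ will lift to isomorphisms.

For $\lambda=0$ and $\lambda=1$, we take the unique \'etale and multiplicative liftings. They are functorial and compatible with duality.

For $0<\lambda\leq 1/2$, we take an $\cO_{F_\lambda}$-linear lifting by Lemma \ref{Lem:Lift}. If the slope $1/2$ occurs, the Serre--Tate theorem shows that $\cX_{1/2}$ is the $p$-divisible group of an elliptic curve with supersingular reduction. The Rosati involution of this elliptic curve fixes only the center of $D_{1/2}$. Hence $\theta_{1/2}$ is a $\Z_p$-multiple of the principal polarization, and it lifts.

Let $1/2<\lambda<1$. Then $\cX_{1-\lambda}^\vee$ is an $\cO_{F_{1-\lambda}}$-linear lifting of $X_{1-\lambda}^\vee$. In case (2), we regard it as a lifting $\cX_\lambda$ of $X_\lambda$ through the isomorphism $\theta_\lambda$. In case (1), both $X_{1-\lambda}^\vee$ and $X_\lambda$ are isomorphic to $H_\lambda$. We apply Proposition \ref{Prop:Isogeny} with $b=\theta_\lambda^{-1}$, and obtain a lifting $\cX_\lambda$ such that $\theta_\lambda$ lifts to a quasi-isogeny $\cX_\lambda\to\cX_{1-\lambda}^\vee$. In either case, $\theta_{1-\lambda}$ lifts by duality. An element $a\in L_p$ acts on $X_\lambda$ as $\theta_\lambda^{-1}\circ\overline{a}^\vee\circ\theta_\lambda$, so it lifts up to isogeny.

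By the Serre--Tate theorem \cite[Chapter V, Theorem 2.3]{Messing}, the product $\prod\cX_\lambda$ defines a formal abelian scheme $\mathfrak{A}$ over some $\cO_K$ lifting $A$. An order of $L$ acts on it, and $p^n\theta$ lifts to a homomorphism $\widetilde{\theta}\colon\mathfrak{A}\to\mathfrak{A}^\vee$ for some $n\geq 0$. In case (2), we can take $n=0$. The pullback of the Poincar\'e bundle by $(1,\widetilde{\theta})$ is ample on $A$. By Grothendieck's existence theorem, $\mathfrak{A}$ is algebraizable together with $\widetilde{\theta}$ and its endomorphisms. Its geometric generic fiber has a CM structure by $L$, so it descends to $\overline{\Q}$ with all these data.
\end{proof}

\section{The action of inertia on reductions of CM abelian varieties}\label{Sec:Inertia}

In this section, let $B$ be an abelian variety over $\overline{\Q}$ with a CM structure by $L$, and let $A$ be its reduction. Let $\Phi$ be the CM type, viewed as a set of homomorphisms $L_p\to\overline{\Q}_p$. If $\Phi_v$ is the subset of those which factor through $L_v$, then the slope of $v$ is $|\Phi_v|/[L_v:\Q_p]$.

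\subsection{The reflex norm}

Let $N\subset\overline{\Q}$ be a number field containing the reflex field of $\Phi$. We write $N_\fp\subset\overline{\Q}_p$ for its completion, and $r$ for the reflex norm from the id\`eles of $N$ to those of $L$. Its restriction $r\colon N_\fp^\times\to L_p^\times$ is given by
\begin{equation}\label{eq:reflex}
\tau(r(c))=\prod_{\iota\,:\,\tau\in\iota\Phi}\iota(c)\qquad(\tau\colon L_p\to\overline{\Q}_p).
\end{equation}
Here $\iota$ runs over the $\Q_p$-embeddings $N_\fp\to\overline{\Q}_p$, and $\iota\Phi$ is defined using any extension of $\iota$ to $\overline{\Q}_p$.

We normalize the reciprocity maps so that uniformizers correspond to arithmetic Frobenius elements. We use the main theorem of complex multiplication in the following form; see \cite[Theorem 3.10]{Milne}, where the opposite normalization is used.

\begin{thm}[Shimura--Taniyama]\label{Thm:CM}
Let $\delta\in\Gal(\overline{\Q}/N)$, and let $c$ be a finite id\`ele of $N$ corresponding to $\delta|_{N^{\mathrm{ab}}}$. Then there is an $L$-linear quasi-isogeny $\alpha\colon B\to\delta B$ such that $\alpha(r(c)^{-1}x)=\delta(x)$ for every $x$ in the rational adelic Tate module of $B$.
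\end{thm}

For $m\geq 0$, let $\Fr^m\colon A\to A^{(p^m)}$ be the relative Frobenius isogeny.

\begin{prop}\label{Prop:Inertia}
Let $c\in\cO_{N_\fp}$ be non-zero, and write $|\cO_{N_\fp}/c|=p^m$. Then the quasi-isogeny
\[
\Fr^m\circ\, r(c)^{-1}\colon A[p^\infty]\to A^{(p^m)}[p^\infty]
\]
is an isomorphism. In particular, $r(\cO_{N_\fp}^\times)\subset\Aut(A[p^\infty])$.
\end{prop}

\begin{proof}
Take an element $\delta$ of the Weil group of $N_\fp$ corresponding to $c$. It acts on $k$ by $x\mapsto x^{p^m}$, so the reduction of $\delta B$ is $A^{(p^m)}$. We regard $c$ as an id\`ele which is trivial outside $\fp$, and take $\alpha$ as in Theorem \ref{Thm:CM}.

For a prime $\ell\neq p$, we have $\alpha(x)=\delta(x)$ on $T_\ell B$. Hence the reduction of $\alpha$ agrees with $\Fr^m$ on $T_\ell A$, and so it is equal to $\Fr^m$. At $p$, the quasi-isogeny $\alpha\circ r(c)^{-1}$ induces the bijection $T_pB\to T_p(\delta B)$ given by $\delta$. By Tate's theorem \cite[Theorem 4]{TatePdiv}, it is an isomorphism between the $p$-divisible groups of the integral models over a finite extension of $\Q_p$. We conclude by passing to the special fibers.
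\end{proof}

\subsection{The unramified case}

\begin{cor}\label{Cor:Unramified}
Assume that $p$ is unramified in $L$, and that each $\lambda\in(0,1)$ is the slope of at most one place of $L$. Then $A[p^\infty]$ is a product of isoclinic groups $X_\lambda$ of distinct slopes. If $v$ has slope $\lambda=d/h\in(0,1)$, in lowest terms, then the subring $\Z_{p^h}\subset L_v$ acts on $X_\lambda$.
\end{cor}

\begin{proof}
Since $k$ is perfect, we have a canonical decomposition $A[p^\infty]=X_0\times X'\times X_1$, where the slopes of $X'$ lie in $(0,1)$. Let $L'$ be the corresponding factor of $L_p$.

Let $N$ be the field generated by the images of $L$ in $\overline{\Q}$. Then $N_\fp=\Q_{p^n}$ for some $n$. Take a root of unity $\zeta\in N_\fp$ of order $p^n-1$, and let $\xi\in L'$ be the image of $r(\zeta)$. By Proposition \ref{Prop:Inertia}, the ring $\Z_p[\xi]$ acts on $X'$. Since the order of $\xi$ is finite and prime to $p$, this ring is the maximal order of $\Q_p[\xi]$.

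For $\tau\colon L'\to\Q_{p^n}$ and $i\in\Z$, we put $\varepsilon_i(\tau):=1$ if $\sigma^{-i}\tau\in\Phi$, and $\varepsilon_i(\tau):=0$ otherwise. The sequence $\varepsilon(\tau)$ has period $n$, and its mean value is the slope of the place induced by $\tau$. In particular, it is not constant. By \eqref{eq:reflex},
\[
\tau(\xi)=\zeta^{\,\varepsilon_0(\tau)+\varepsilon_1(\tau)p+\dots+\varepsilon_{n-1}(\tau)p^{n-1}},
\]
and the exponent lies strictly between $0$ and $p^n-1$.

Suppose $\tau(\xi)=\tau'(\xi)$. Then $\varepsilon(\tau)=\varepsilon(\tau')$. So $\tau$ and $\tau'$ induce places of the same slope $d/h$, and hence the same place $v$. Write $\tau'=\sigma^i\tau$. Then $i$ is a period of $\varepsilon(\tau)$, so $id/h$ is an integer and $h$ divides $i$. We have shown that $\tau$ and $\tau'$ agree on the subalgebra $\prod_v\Q_{p^{h_v}}\subset L'$, where $h_v$ is the denominator of the slope of $v$. Therefore this subalgebra is contained in $\Q_p[\xi]$, and $\prod_v\Z_{p^{h_v}}$ acts on $X'$. Both assertions follow.
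\end{proof}

\subsection{Proof of Theorem \ref{Intro:Supersingular}}\label{Sub:Supersingular}

Let $B$ be a CM lifting of $A$, and let $N$ be the reflex field. There are $2^g$ CM types of $L$, so $n:=[N_\fp:\Q_p]\leq 2^g$. Every place above $p$ has slope $1/2$. Hence each $\tau$ belongs to exactly half of the $n$ conjugates $\iota\Phi$. So $n$ is even, and $r(p)=p^{n/2}$ by \eqref{eq:reflex}. By Proposition \ref{Prop:Inertia},
\[
\psi:=p^{-n/2}\Fr^n\colon A\to A^{(p^n)}
\]
is an isomorphism. For a sufficiently divisible $m$, the abelian variety $A$ has a model over $\F_{p^{nm}}$ whose Frobenius endomorphism is $p^{nm/2}$. The composite of the $m$ successive twists of $\psi$ is the identity of this model. Thus $\psi$ is a descent datum to $\F_{p^n}$, and the Frobenius endomorphism of the descended abelian variety is $\psi^{-1}\circ\Fr^n=p^{n/2}$. \qed

\section{The classification of $p$-divisible groups}\label{Sec:Proofs}

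In this section, we apply Corollary \ref{Cor:Unramified} to the members of a suitable isogeny class, and complete the proofs of the main theorems.

\subsection{An auxiliary isogeny class}

\begin{lem}\label{Lem:Field}
Let $X$ be the $p$-divisible group of an abelian variety of dimension $g\geq 1$ over $k$. There are an abelian variety $A_0$ over $k$ and a CM structure on it by a field $L$ with the following properties:
\begin{enumerate}
\item $A_0[p^\infty]$ is isogenous to $X$.
\item $p$ is unramified in $L$, and the places above $p$ have distinct slopes.
\item If $X$ is not supersingular, then $\End^0(A_0)=L$.
\end{enumerate}
\end{lem}

\begin{proof}
For each slope $\lambda$ of $X$, let $m_\lambda$ be the height of the isoclinic part of slope $\lambda$. Fix a prime $\ell\neq p$. By weak approximation and Krasner's lemma, there is a totally real field $L^+$ of degree $g$ in which $\ell$ splits completely and such that
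\[
L^+\otimes\Q_p\cong\prod_{\lambda<1/2}\Q_{p^{m_\lambda}}\times\Q_{p^{m_{1/2}/2}}.
\]
The last factor is omitted if $1/2$ is not a slope. (To obtain a field, one also requires a third prime to be inert.) By weak approximation again, there is a totally imaginary quadratic extension $L/L^+$ which is split at the places indexed by $\lambda<1/2$, inert at the last place, and ramified at exactly one place above $\ell$. We label the primes of $L$ above $p$ by the slopes, so that $\fp_\lambda$ has degree $m_\lambda$ and $\overline{\fp}_\lambda=\fp_{1-\lambda}$.

The field $L$ has no proper CM subfield. Indeed, let $L_1\subset L$ be a CM subfield with maximal totally real subfield $L_1^+$. Then $L=L_1\otimes_{L_1^+}L^+$. So the number of places above $\ell$ which ramify in $L/L^+$ is divisible by $[L^+:L_1^+]$, and $L_1=L$.

Suppose $X$ is supersingular. Then $L$ splits the quaternion algebra over $\Q$ ramified at $p$ and $\infty$. Since $[L:\Q]=2g$, it embeds in $\End^0(E^g)$ for a supersingular elliptic curve $E$. We take $A_0:=E^g$.

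Suppose $X$ is not supersingular. For a sufficiently divisible $n$, the ideal $\prod\fp_\lambda^{n\lambda}$ is principal. Let $a$ be a generator, and put $\pi:=p^na/\overline{a}$. Then $\pi$ is a Weil $p^{2n}$-number whose valuation at $\fp_\lambda$ is $2n\lambda$. No positive power of $\pi$ is real, because some slope is different from $1/2$. Hence $\Q(\pi^j)$ is a CM subfield of $L$, and $\Q(\pi^j)=L$, for every $j\geq 1$. By Honda--Tate theory \cite{TateHonda}, the number $\pi$ defines a simple abelian variety over $\F_{p^{2n}}$. The local invariants $\lambda m_\lambda$ of its endomorphism algebra vanish in $\Q/\Z$. So its base change $A_0$ to $k$ has dimension $g$ and endomorphism algebra $L$, and the place $\fp_\lambda$ has slope $\lambda$.
\end{proof}

\subsection{Orders containing a conjugacy class}

We recall that quasi-polarizations of $H_{1/2}^m$, up to isogeny, correspond to non-degenerate hermitian forms of rank $m$ over the quaternion algebra $D_{1/2}$. Since the reduced norm $D_{1/2}^\times\to\Q_p^\times$ is surjective, there is only one such form up to isometry. In particular, it is isotropic if $m\geq 2$. Its unitary group is a form of $\mathrm{Sp}_{2m}$.

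\begin{lem}\label{Lem:Orders}
Let $\lambda=d/h\in(0,1)$ be in lowest terms, and let $Y$ be isogenous to $H_\lambda^m$ with $m\geq 1$. Let $J$ be either $\End^0(Y)^\times=\GL_m(D_\lambda)$ or, if $\lambda=1/2$, the unitary group of a quasi-polarization. Let $R\subset\End^0(Y)$ be a $\Z_p$-subalgebra isomorphic to $\Z_{p^h}$. If $jRj^{-1}\subset\End(Y)$ for every $j\in J$, then $Y\cong H_\lambda$.
\end{lem}

\begin{proof}
Suppose $m\geq 2$. Then the nilpotent elements of $\Lie(J)$ generate the algebra $\End^0(Y)$. This is clear for $\GL_m(D_\lambda)$. For the unitary group, they span a $J$-stable subspace, which is non-zero by isotropy. It is therefore the whole simple Lie algebra $\Lie(J)$, and $\mathfrak{sp}_{2m}$ generates $\mathrm{M}_{2m}$. Since $h\geq 2$, the ring $R$ is not central. So there are $x\in R$ and a nilpotent $\nu\in\Lie(J)$ which do not commute. Then
\[
\Q_p\to\End^0(Y),\qquad t\mapsto\exp(t\nu)\,x\,\exp(-t\nu)
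\]
is a non-constant polynomial map with values in the bounded set $\End(Y)$. This is impossible. Hence $m=1$.

If $\lambda=1/2$, then $Y$ is the unique one-dimensional formal group of height $2$, and we are done. Otherwise $J=D_\lambda^\times$. By the Skolem--Noether theorem, $\End(Y)$ contains the subring $\Z_{p^h}$ in \eqref{eq:order} and all its conjugates. In particular, it is a module over $\Z_{p^h}\otimes_{\Z_p}\Z_{p^h}\cong(\Z_{p^h})^h$. So it is the direct sum of its intersections with the summands in \eqref{eq:order}. For a root of unity $\zeta\in\Z_{p^h}$ of order $p^h-1$, we have
\[
(1+\Pi)\,\zeta\,(1+\Pi)^{-1}\equiv\zeta+(\gamma(\zeta)-\zeta)\Pi\pmod{\Pi^2},
\]
and $\gamma(\zeta)-\zeta$ is a unit. Hence $\Pi\in\End(Y)$, and $\End(Y)$ is the maximal order. We conclude by Lemma \ref{Lem:Minimal}.
\end{proof}

\subsection{Proofs of the main theorems}\label{Sub:Proofs}

\begin{proof}[Proof of Theorem \ref{Intro:Main}]
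The implication (1)$\Rightarrow$(2) follows from Lemma \ref{Lem:Polarization} (1) and Proposition \ref{Prop:Global} (1). Since every abelian variety over $k$ has a CM structure by Lemma \ref{Lem:Polarization} (2), we have (2)$\Rightarrow$(3)$\Rightarrow$(4).

Now assume either that (2) holds, or that $X$ is not supersingular and (4) holds. We shall prove (1). Take $(A_0,L)$ as in Lemma \ref{Lem:Field}. For every quasi-isogeny $\rho\colon A_0[p^\infty]\to X$, there are an abelian variety $A_\rho$ with $A_\rho[p^\infty]=X$ and a $p$-power quasi-isogeny $A_0\to A_\rho$ inducing $\rho$. Thus $L$ is a CM structure on $A_\rho$.

The pair $(A_\rho,L)$ admits a CM lifting. Under (2), this is the assumption. Under (4), we have $\End^0(A_\rho)=L$. So $A_\rho$ is simple, and every CM structure on it has image $L$.

By Corollary \ref{Cor:Unramified}, we have $X=\prod X_\lambda$ with $X_\lambda$ isoclinic of slope $\lambda$. Moreover, for a place $v$ of slope $\lambda=d/h\in(0,1)$, the subring $\Z_{p^h}\subset L_v$ satisfies
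\begin{equation}\label{eq:conjugates}
\rho\,\Z_{p^h}\,\rho^{-1}\subset\End(X_\lambda).
\end{equation}
We may replace $\rho$ by $j\circ\rho$ for any $j\in\End^0(X)^\times=\prod\End^0(X_\lambda)^\times$. Hence $X_\lambda\cong H_\lambda$ for $0<\lambda<1$ by Lemma \ref{Lem:Orders}. Finally, $X_0\times X_1$ is a power of $H_0\times H_1$, because $k$ is algebraically closed and the Newton polygon is symmetric.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Intro:Leaves}]
(1) Let $(A,\theta)\in C(k)$. Choose a compatible CM structure by Lemma \ref{Lem:Polarization} (2), and apply Proposition \ref{Prop:Global} (2).

(2) Let $\theta_X$ be the principal quasi-polarization of $X$ defining $C$. Take $A_0$ as in Lemma \ref{Lem:Field}. After an isogeny, we may assume it has a principal polarization $\theta_0$. There is a quasi-isogeny $\rho\colon A_0[p^\infty]\to X$ with $\rho^*\theta_X=\theta_0$. Indeed, we choose $\rho$ arbitrarily on the parts of slope less than $1/2$, and by duality on the parts of slope greater than $1/2$. On the part of slope $1/2$, we use the uniqueness of the hermitian form.

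For every such $\rho$, the polarization $\theta_0$ induces a principal polarization of $A_\rho$, and we obtain a point of $C(k)$. Suppose that all these simple abelian varieties $A_\rho$ admit CM liftings. As before, $X=\prod X_\lambda$, and \eqref{eq:conjugates} holds. We may replace $\rho$ by $j\circ\rho$ for any self-quasi-isogeny $j$ preserving $\theta_X$. The group of such $j$ maps onto $\End^0(X_\lambda)^\times$ for $\lambda\neq 1/2$, and onto the unitary group for $\lambda=1/2$. By Lemma \ref{Lem:Orders}, the group $X$ satisfies \eqref{star}, contrary to the assumption.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Intro:Criterion}]
By Lemma \ref{Lem:Polarization} (2), the algebra $L$ is a CM structure compatible with every polarization, and every CM structure on $A$ has image $L$. By the assumption on $A[p^\infty]$, each slope $d/h\in(0,1)$ belongs to a single place $v$, and $\cO_{L_v}=\Z_{p^h}$. We also have
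\[
\End(A)\otimes\Z_p=L_p\cap\End(A[p^\infty]),
\]
since an endomorphism of $A$ which kills $A[p]$ is divisible by $p$. Hence the condition is necessary by Corollary \ref{Cor:Unramified}.

Conversely, assume the condition. The idempotents of the rings $\cO_{L_v}$ split off the isoclinic parts of $A[p^\infty]$ with slopes in $(0,1)$. Their complement is ordinary, so it is the product of an \'etale group and a multiplicative group. Therefore Proposition \ref{Prop:Global} (2) gives a CM lifting.
\end{proof}

\end{document}
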